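\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand\ba{\mathbb A}
\newcommand\bc{\mathbb C}
\newcommand\bh{\mathbb H}
\newcommand\bp{\mathbb P}
\newcommand\bq{\mathbb Q}
\newcommand\bv{\mathbb V}
\newcommand\bw{\mathbb W}
\newcommand\bz{\mathbb Z}
\newcommand\cf{\mathcal F}
\newcommand\co{\mathcal O}
\newcommand\fg{\mathfrak g}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Sym{Sym}
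\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}

\title{A short proof that privileged $\SL_3$-local systems are motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meng and Wu proved that quasi-privileged $\SL_3$-local systems on smooth complex projective varieties are of geometric origin. We give a simpler proof. It uses neither the theorem of Langer and Simpson on rigid local systems nor their factorization theorem. The required fibration over a curve is obtained instead by normalizing two Wronskians.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This note gives a simpler proof of the theorem of Meng and Wu \cite{MW} on the geometric origin of quasi-privileged local systems of rank $3$. Varieties are connected, and varieties and local systems are complex unless we say otherwise.

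\begin{definition}
A local system $\bv$ on a smooth variety $X$ is \emph{of geometric origin} if, over some dense Zariski-open $U\subseteq X$, it is a subquotient of $R^if_*\bc$ for some $i$ and some smooth proper $f:Y\to U$.
\end{definition}

Write $\End^0(\bv)$ for the trace-free endomorphisms of $\bv$, and $h^i$ for $\dim H^i$. If $X$ is projective and $\bv$ is irreducible, then $h^1(X,\End^0(\bv))$ is the dimension of the tangent space at $\bv$ to the moduli space of local systems with fixed determinant.

\begin{definition}
An irreducible local system $\bv$ with torsion determinant on a smooth projective variety $X$ is \emph{quasi-privileged} if, up to isomorphism, only finitely many irreducible $\bw$ of the same rank and determinant satisfy
\[
h^1(X,\End^0(\bw))=h^1(X,\End^0(\bv)).
\]
\end{definition}

\begin{remark}
If $\bv$ is the only such $\bw$, it is \emph{privileged} in the sense of Esnault and Groechenig \cite[Definition 2.2]{EG26}. An example in \cite[Section 5]{MW} shows that a privileged $\SL_3$-local system need not be rigid.
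\end{remark}

We prove the following statement, which is \cite[Theorem 1.4]{MW}.

\begin{theorem}\label{thm:main}
On a smooth projective variety $X$, every irreducible quasi-privileged local system $\bv$ of rank $3$ with trivial determinant is of geometric origin.
\end{theorem}

\subsection{Methods}\label{subsec:methods}
The proof in \cite{MW} rests on two theorems of Langer and Simpson. The first says that irreducible rigid integral $\SL_3$-local systems are of geometric origin \cite[Theorem 1.3]{LS}. The second says that a variation of Hodge structure of type $(1,1,1)$ with Zariski-dense monodromy projectively factors through an orbicurve \cite[Theorem 1.6]{LS}. The second is the core of \cite{LS}, where it is proved by birational geometry, starting from Bogomolov's lemma and Zariski decompositions. We use neither theorem.

We keep the case division of \cite{MW}. All Galois conjugates of $\bv$ are integral and underlie variations of Hodge structure, and one of the following holds.
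\begin{enumerate}
\item[Case 1:] None of these variations has type $(1,1,1)$.
\item[Case 2:] One has type $(1,1,1)$, and its monodromy is not Zariski-dense in $\SL_3(\bc)$.
\item[Case 3:] One has type $(1,1,1)$, and its monodromy is Zariski-dense.
\end{enumerate}
The first two cases lead to abelian schemes. The main simplification is in Case 3, and it has two parts.

First, the top Hodge line traces out a curve in $\bp^2$. Two Wronskians normalize the third-order differential equation of this curve, and the coefficients of the normalized equation give rational functions on $X$. Zariski density prevents them from all being constant, so $X$ fibers over a curve.

Second, a cocycle of pure Hodge type in $\End^0(\bv)$ sends the fundamental group of a fiber into two of the five Hodge pieces, so it vanishes there by irreducibility. A dimension count then reduces the theorem to Katz's theorem on $\bp^1$. This replaces the parabolic Higgs bundles, the orbifold Poincar\'e duality and the smoothness of orbifold character varieties used in \cite[Section 4]{MW}.

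The deep results that remain are Simpson's correspondence on projective varieties, weights and $\ell$-adic companions, and Katz's theorem. Each is also an input to \cite{MW}, directly or through \cite{EG18} and \cite{LS}.

\subsection{Structure of the paper}
Section \ref{sec:background} states the results we quote. Section \ref{sec:reduction} proves integrality and settles Cases 1 and 2. Section \ref{sec:curve} constructs the fibration. Section \ref{sec:rigidity} settles Case 3 and completes the proof.

\subsection{Acknowledgements}
The idea of proving cohomological rigidity in Case 3 by comparing Hodge types along a fiber is taken from \cite[Section 4]{MW}. The proof of Proposition \ref{prop:integral} is the counting argument of Esnault and Groechenig \cite{EG18}. That it applies here is observed in \cite{EG26} and \cite{MW}, and we write it out. The route through weight one goes back to \cite{CS} and \cite[Section 7]{LS}.

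The normalization in Section \ref{sec:curve} is a form of the classical projective arc length and curvature of a plane curve \cite{Hal,Wil}. The Schwarzian derivative plays a similar role for transversely projective foliations, for instance in \cite{LPRT}. The Ax--Schanuel theorem of \cite{BCFN} is a much more general algebraicity statement in the same spirit, which we do not need.

\subsection{AI Disclosure}
This note was written by the AI model Claude.

\section{Background on Hodge theory, companions, and curves}\label{sec:background}

Geometric origin is preserved by Galois conjugation, subquotients, dominant pullback, and tensor products (by the K\"unneth formula). If $g$ is a finite \'etale cover and $g^*\bv$ is of geometric origin, then so is $\bv\subseteq g_*g^*\bv$. In particular, local systems with finite monodromy are of geometric origin.

\subsection{Variations of Hodge structure}
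Let $Y$ be a smooth projective variety. By a \emph{variation} we mean a polarized complex variation of Hodge structure. Its flat bundle has a $C^\infty$ decomposition $\bigoplus E^p$, orthogonal for a flat Hermitian form which is definite on the $E^p$ with alternating signs. The subbundles $F^p=\bigoplus_{q\ge p}E^q$ are holomorphic, and the subbundles $\bigoplus_{q\le p}E^q$ are antiholomorphic. The flat connection is $\nabla^0+\theta+\theta^*$. Here $\nabla^0$ preserves each $E^p$, the Higgs field $\theta:E^p\to E^{p-1}\otimes\Omega^1_Y$ satisfies $\theta\wedge\theta=0$, and $\theta^*$ is its adjoint.

If the local system is irreducible, the indices with $E^p\ne0$ are consecutive. So an irreducible variation of rank $3$ either has at most two Hodge pieces, or has \emph{type $(1,1,1)$}, meaning three adjacent pieces of rank one.

\begin{theorem}[Simpson {\cite[Sections 1, 2 and Corollary 4.2]{Sim}}]\label{thm:simpson}
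Scaling the Higgs field defines an action of $\bc^*$ on the isomorphism classes of semisimple local systems on $Y$. It preserves rank, irreducibility and the numbers $h^i$. It commutes with pullbacks, direct sums, duals, tensor products, and symmetric and exterior powers. Its fixed points are the local systems underlying variations.
\end{theorem}

\begin{theorem}[Deligne; see {\cite[Section 2]{Zuc}}]\label{thm:hodge}
If $\bw$ is a variation on $Y$, then $H^1(Y,\bw)$ is spanned by classes of closed $1$-forms, each of which takes values in $E^{p-1}\oplus E^p$ for some $p$.
\end{theorem}

This is the Hodge decomposition of $H^1(Y,\bw)$. A harmonic form of pure type is the sum of a $(1,0)$-form with values in $E^{p-1}$ and a $(0,1)$-form with values in $E^p$.

\begin{theorem}[{\cite[Rappel 4.4.3]{Del71}}]\label{thm:abelian}
A torsion-free polarizable $\bz$-variation of Hodge structure on $Y$ of type $\{(1,0),(0,1)\}$ is $R^1a_*\bz$ for an abelian scheme $a:A\to Y$.
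\end{theorem}

\subsection{Companions}
Let $X_0$ be smooth, projective and geometrically connected over $\mathbb F_q$, and let $\overline X_0$ be its base change to $\overline{\mathbb F}_q$. Fix primes $\ell,\ell'\nmid q$ and an isomorphism $\overline\bq_\ell\cong\overline\bq_{\ell'}$. A lisse $\overline\bq_\ell$-sheaf and a lisse $\overline\bq_{\ell'}$-sheaf on $X_0$ are \emph{companions} if their characteristic polynomials of Frobenius agree at all closed points.

\begin{theorem}\label{thm:companions}
\leavevmode
\begin{enumerate}
\item An irreducible lisse $\overline\bq_\ell$-sheaf on $\overline X_0$ with trivial determinant, whose isomorphism class is fixed by Frobenius, descends to a lisse sheaf on $X_0$ with trivial determinant.
\item An irreducible lisse $\overline\bq_\ell$-sheaf on $X_0$ with trivial determinant is pure of weight $0$ and has a companion.
\item If a lisse sheaf $\cf$ on $X_0$ is pure of weight $0$, then it is semisimple on $\overline X_0$, and $H^i(\overline X_0,\cf)$ is pure of weight $i$.
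\end{enumerate}
\end{theorem}

\begin{proof}
For (1), twist a Weil structure so that its determinant is trivial and apply \cite[1.3.14]{Del80}. Part (2) combines \cite[VII.7]{Laf}, \cite{Del12} and \cite[Theorem 1.1]{Dri}. Part (3) is \cite[3.4.1(iii) and Section 3.3]{Del80}.
\end{proof}

By (3), there is no cancellation in the cohomological formula for the $L$-function of a sheaf of weight $0$. Hence \emph{companions of weight $0$ have the same Betti numbers on $\overline X_0$}.

\subsection{Local systems on curves}
Let $C$ be a smooth projective curve of genus $g$, and let $j:C^\circ=C\setminus\{p_1,\dots,p_n\}\hookrightarrow C$ with $n\geq1$. The group $\pi_1(C^\circ)$ is free. It has a presentation with one relation and $2g+n$ generators, the last $n$ of which are loops $\gamma_i$ around the $p_i$. For a local system $\ba$ on $C^\circ$ with fiber $A$, the groups $H^0(C,j_*\ba)$ and $H^2(C,j_*\ba)$ are the invariants and coinvariants of $A$. The Leray sequence of $j$ and additivity of Euler characteristics give
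\begin{align}
H^1(C,j_*\ba)&=\ker\Big(H^1(\pi_1(C^\circ),A)\to\bigoplus_i H^1(\langle\gamma_i\rangle,A)\Big),\label{eq:parabolic}\\
\chi(C,j_*\ba)&=(2-2g)\dim A-\sum_i\dim(A/A^{\gamma_i}).\label{eq:euler}
\end{align}

\begin{theorem}[Katz {\cite[Theorem 8.4.1]{Katz}}]\label{thm:katz}
Suppose $C=\bp^1$. An irreducible local system $\bw$ on $C^\circ$ with quasi-unipotent local monodromies and $H^1(\bp^1,j_*\End(\bw))=0$ is of geometric origin.
\end{theorem}

\section{Reduction to type $(1,1,1)$ with Zariski-dense monodromy}\label{sec:reduction}

Fix $X$ and $\bv$ as in Theorem \ref{thm:main}, and put $d=h^1(X,\End^0(\bv))$. Let $S$ be the set of isomorphism classes of irreducible $\SL_3$-local systems $\bv'$ on $X$ with $h^1(X,\End^0(\bv'))=d$.

Call a set of isomorphism classes of irreducible local systems on a smooth projective variety a \emph{packet} if it is finite and stable under both $\Aut(\bc)$ and $\bc^*$. The set $S$ is finite by hypothesis, and both actions preserve the conditions defining it. So $S$ is a packet.

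\begin{lemma}\label{lem:packet}
Each member of a packet underlies a variation and is defined over a number field.
\end{lemma}

\begin{proof}
The group $\bc^*$ is divisible, so it acts trivially on any finite set. Theorem \ref{thm:simpson} gives the first claim. The traces of the monodromy have finite orbits under $\Aut(\bc)$, so they are algebraic. An irreducible representation with algebraic traces is defined over $\overline\bq$, and hence over a number field because the fundamental group is finitely generated.
\end{proof}

We call a local system \emph{integral} if the traces of its monodromy are algebraic integers.

\begin{proposition}\label{prop:integral}
Every member of $S$ is integral.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:packet}, there are a number field $L$ and an integer $N\geq1$ such that all members of $S$ have monodromy in $\SL_3(\co_L[1/N])$. Fix primes $\ell\nmid N$ and $\ell'\mid N$, and isomorphisms $\overline\bq_\ell\cong\bc\cong\overline\bq_{\ell'}$. As $S$ is Galois stable, it suffices to show that all traces lie in $\overline\bz_{\ell'}$.

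The monodromy groups lie in $\SL_3(\co_E)$ for a finite extension $E/\bq_\ell$, and only finitely many primes divide the order of this profinite group. Spread $X$ out, and choose a smooth projective reduction $X_0/\mathbb F_q$ whose characteristic $p$ differs from these primes and from $\ell'$. The specialization map $\pi_1^{\text{\'et}}(X)\to\pi_1^{\text{\'et}}(\overline X_0)$ is surjective, and is an isomorphism on prime-to-$p$ quotients \cite[Expos\'e X]{SGA1}. Pullback along it preserves the cohomology of lisse $\ell$-adic and $\ell'$-adic sheaves, by smooth and proper base change.

For $m\in\{\ell,\ell'\}$, let $T_m$ be the set of classes of irreducible lisse $\overline\bq_m$-sheaves $\cf$ on $\overline X_0$ of rank $3$, with trivial determinant and $h^1(\End^0(\cf))=d$. Pullback gives injections $T_m\hookrightarrow S$. By the choice of $p$, the one for $m=\ell$ is bijective.

Frobenius permutes the finite set $T_\ell$, and fixes it pointwise once we enlarge $\mathbb F_q$. By Theorem \ref{thm:companions}, the members of $T_\ell$ then descend to sheaves $\cf_1,\dots,\cf_{|S|}$ on $X_0$ of weight $0$ with trivial determinant, and these have companions $\cf_i'$. The $\cf_i'$ have weight $0$, and have trivial determinant by Chebotarev's theorem. Comparing Betti numbers of companions gives
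\[
h^0(\overline X_0,\cf_i'^{\vee}\otimes\cf_j')=\delta_{ij},\qquad h^1(\overline X_0,\End^0(\cf_i'))=d.
\]
Since the $\cf'_i$ are semisimple on $\overline X_0$, they define $|S|$ distinct members of $T_{\ell'}$. So $T_{\ell'}\to S$ is surjective. Every member of $S$ therefore has monodromy in a compact subgroup of $\SL_3(\overline\bq_{\ell'})$, and its traces lie in $\overline\bz_{\ell'}$.
\end{proof}

\subsection{Variations of weight one}
The next proposition settles Case 1.

\begin{proposition}\label{prop:weightone}
Let $\bw$ be an irreducible integral local system on a smooth projective variety $Y$, defined over a number field $L$. Suppose that every Galois conjugate of $\bw$ underlies a variation with at most two Hodge pieces. Then $\bw$ is a summand of $R^1a_*\bc$ for an abelian scheme $a:A\to Y$.
\end{proposition}

\begin{proof}
Let $r$ be the rank, and let $\Lambda\subseteq M_r(L)$ be the $\co_L$-span of the monodromy group. It contains a basis of $M_r(L)$ by Burnside's theorem. By integrality, it lies in the $\co_L$-span of the dual basis for the trace form. So $\Lambda$ is a lattice. Under left multiplication it is a $\bz$-local system, and
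\[
\bh:=\Lambda\otimes_\bz\bc\cong\bigoplus_{\sigma:L\hookrightarrow\bc}(\sigma\cdot\bw)^{\oplus r}.
\]
After shifting indices and adjusting signs on the summands, $\bh$ is a variation $E^1\oplus E^0$ whose polarization $h$ is positive on $E^1$ and negative on $E^0$.

We may assume that $h$ takes values in $\bz[i]$ on $\Lambda$. Indeed, the monodromy-invariant Hermitian forms are the real solutions of a system of rational linear equations, so there is one, $h'$, arbitrarily close to $h$ and with values in $\bq(i)$ on $\Lambda$. Write $h'(u,w)=h(Tu,w)$. Then $T$ is flat, self-adjoint for $h$, and close to $1$. The binomial series gives a square root $B$ of $T$ with the same properties, and $h'(u,w)=h(Bu,Bw)$. Replace $E^p$ by $B^{-1}E^p$, and $h$ by a suitable positive integer multiple of $h'$.

Now regard $\bh$ as a real local system, with lattice $\Lambda\oplus i\Lambda$. Let $J$ act by $i$ on $E^1$ and by $-i$ on $E^0$. The form $\operatorname{Im}h$ is flat, integral, alternating and $J$-invariant, and $\operatorname{Im}h(Ju,u)>0$ for $u\ne0$. In the complexification $\bh\oplus\overline\bh$, the $i$-eigenbundle of $J$ is $E^1\oplus\overline{E^0}$, which is holomorphic. Thus Theorem \ref{thm:abelian} applies to $\Lambda\oplus i\Lambda$, and $\bw$ is a summand of $\bh\oplus\overline\bh=R^1a_*\bc$.
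\end{proof}

\subsection{Monodromy that is not Zariski-dense}
Case 2 follows by applying the same results to a second packet.

\begin{proposition}\label{prop:small}
If the monodromy group $\Gamma$ of $\bv$ is not Zariski-dense in $\SL_3(\bc)$, then $\bv$ is of geometric origin.
\end{proposition}

\begin{proof}
Let $G$ be the identity component of the Zariski closure of $\Gamma$. If $G$ acts reducibly, then $\bc^3$ is a sum of three characters of $G$, by Clifford's theorem. Otherwise $G$ is a proper irreducible semisimple subgroup of $\SL_3$, so it is conjugate to $\Sym^2(\SL_2)$. In that case the preimage of $\Gamma\cap G$ in $\SL_2(\bc)$ is a finitely generated linear group. It is residually finite by Malcev's theorem, so it has a subgroup of finite index not containing $-1$. This subgroup maps isomorphically onto a subgroup of finite index in $\Gamma$.

We therefore have a finite \'etale cover $g:Y\to X$ such that $g^*\bv$ is either a sum of rank one local systems or the symmetric square of an irreducible $\SL_2$-local system. Let $\Sigma$ consist of
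\begin{itemize}
\item the rank one summands of the $g^*\bv'$ with $\bv'\in S$, and
\item the irreducible $\SL_2$-local systems $\bw$ with $\Sym^2\bw\cong g^*\bv'$ for some $\bv'\in S$.
\end{itemize}
There are finitely many classes of the first kind. The same holds for the second kind, because $\tr(\gamma\mid\bw)^2=\tr(\gamma\mid g^*\bv')+1$, and irreducible $\SL_2$-local systems are distinguished by the traces of a fixed finite set of loops. By Theorem \ref{thm:simpson}, $\Sigma$ is a packet. Its members are integral, since their monodromy eigenvalues are eigenvalues of members of $S$ or square roots of these.

Lemma \ref{lem:packet} and Proposition \ref{prop:weightone} now apply to each member of $\Sigma$, as its rank is at most $2$. Taking products of the resulting abelian schemes shows that $g^*\bv$ is of geometric origin. Hence so is $\bv$.
\end{proof}

\section{Factoring through a curve}\label{sec:curve}

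In this section $X$ is any smooth projective variety, $\widetilde X$ is its universal cover, and $\rho:\pi=\pi_1(X)\to\SL_3(\bc)$ has Zariski-dense image.

\begin{proposition}\label{prop:wronskian}
Let $\phi:\widetilde X\to\bp^2$ be a $\rho$-equivariant holomorphic map whose differential has rank at most one everywhere. Then there is a nonconstant rational function $w$ on $X$ such that $\ker dw=\ker d\phi$ on a dense open subset of $\widetilde X$.
\end{proposition}

\begin{proof}
The quadratic forms vanishing on $\phi(\widetilde X)$ form a proper $\rho(\pi)$-stable subspace of an irreducible representation of $\SL_3$. This subspace is zero, so the image of $\phi$ lies on no conic, and hence on no line.

\textbf{A differential field.} Write $\phi=[1:y:z]$. Let $k$ be the field of meromorphic functions $u$ on $\widetilde X$ with $du\wedge dy=0$. It contains $y$, and it contains $z$ by the rank hypothesis. For $u\in k$, define $\partial u$ by $du=(\partial u)\,dy$. Applying $d$ shows that $\partial u\in k$. Thus $\partial$ is a derivation of $k$ with field of constants $\bc$. It extends uniquely to an algebraic closure $\overline k$, with the same constants.

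For $\gamma\in\pi$, the function $\gamma^*y\in\bc(y,z)$ is a nonconstant element of $k$. So $\gamma^*$ preserves $k$ and conjugates $\partial$ to $(\partial(\gamma^*y))^{-1}\partial$. Let $\Pi$ be the group of automorphisms of $\overline k$ that extend some $\gamma^*$. It preserves $\overline k^{\times}\partial$ under conjugation. An element of $\overline k$ fixed by $\Pi$ lies in $k$ and is $\pi$-invariant, so it is a rational function on $X$.

\textbf{Two Wronskians.} For $D\in\overline k^\times\partial$ and $u\in\overline k^{\,n}$, put $W_D(u)=\det(u,Du,\dots,D^{n-1}u)$. This is nonzero exactly when the entries of $u$ are linearly independent over $\bc$. For $\lambda,\mu\in\overline k^\times$, column operations give
\[
W_{\mu D}(\lambda u)=\lambda^n\mu^{n(n-1)/2}\,W_D(u).
\]
Let $v\in\overline k^{\,3}$ be a nonzero multiple of the column $(1,y,z)$, and let $v^2\in\overline k^{\,6}$ list the quadratic monomials in its entries. By the first paragraph, $W_D(v)$ and $W_D(v^2)$ are nonzero. Replacing $(v,D)$ by $(\lambda v,\mu D)$ multiplies them by
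\[
\lambda^3\mu^3\qquad\text{and}\qquad\lambda^{12}\mu^{15}=(\lambda^3\mu^3)^4\mu^3
\]
respectively. So we can choose $(v,D)$ with
\begin{equation}\label{eq:normal}
W_D(v)=W_D(v^2)=1,
\end{equation}
and this determines each of $v$ and $D$ up to a cube root of unity.

Let $s\in\Pi$ extend $\gamma^*$. By equivariance, $\rho(\gamma)^{-1}s(v)$ is a multiple of $v$. The pair $(\rho(\gamma)^{-1}s(v),\,sDs^{-1})$ again satisfies \eqref{eq:normal}, because $\rho(\gamma)$ and $\Sym^2\rho(\gamma)$ have determinant $1$. It therefore equals $(\lambda v,\mu D)$ with $\lambda^3=\mu^3=1$, and so
\begin{equation}\label{eq:transform}
s(D^jv)=\lambda\mu^j\rho(\gamma)D^jv\qquad(j\ge0).
\end{equation}

\textbf{The rational function.} Differentiating $W_D(v)=1$ gives $\det(v,Dv,D^3v)=0$. Hence
\[
D^3v=a\,Dv+b\,v
\]
for unique $a,b\in\overline k$. By \eqref{eq:transform}, $s(a)=\mu^{-1}a$ and $s(b)=b$. So $a^3$ and $b$ are rational functions on $X$ that lie in $k$. If either is nonconstant, we take it as $w$.

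Suppose instead that $a,b\in\bc$. The entries of $v$ form a basis of the solutions of $D^3u=aDu+bu$ in $\overline k$, and $D$ preserves this space of solutions. So $Dv=Av$ for some $A\in M_3(\bc)$. Applying $s$ gives $\mu\rho(\gamma)Av=A\rho(\gamma)v$, and therefore $\rho(\gamma)^{-1}A\rho(\gamma)=\mu A$. Thus a subgroup of finite index in $\rho(\pi)$ commutes with $A$. This subgroup is Zariski-dense, so $A$ is scalar. That contradicts $W_D(v)=1$.
\end{proof}

We now recover the factorization theorem \cite[Theorem 1.6]{LS} in the form we need. Recall that blowing up smooth subvarieties of $X$ does not change $\pi$.

\begin{proposition}\label{prop:factor}
Suppose that $\rho$ underlies a variation of type $(1,1,1)$. After blowing up $X$, there is a surjection $f:X\to C$ onto a smooth projective curve, with connected fibers, such that for every fiber $F$ along which $f$ is smooth:
\begin{enumerate}
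\item the Hodge decomposition is flat along $F$;
\item the image $K$ of $\pi_1(F)$ in $\pi$ is a normal subgroup, and $\rho(K)$ consists of scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
The Higgs field has two components, $\alpha:E^2\to E^1\otimes\Omega^1_X$ and $\beta:E^1\to E^0\otimes\Omega^1_X$. Locally they are $1$-forms, and $\theta\wedge\theta=0$ says that $\alpha\wedge\beta=0$. The line $E^2$ defines an equivariant holomorphic map $\phi:\widetilde X\to\bp^2$. Its differential is $\alpha$, so it has rank at most one. Take $w$ from Proposition \ref{prop:wronskian}, blow up so that $w$ is a morphism to $\bp^1$, and let $f:X\to C$ be given by its Stein factorization.

Let $C^\circ\subseteq C$ be the open set over which $f$ is smooth, and put $U=f^{-1}(C^\circ)$. On a dense open subset of $U$ we have $\ker df=\ker\alpha\subseteq\ker\beta$. By continuity, $\theta$ vanishes on the subbundle $\ker df$ over all of $U$. Hence $\theta$ and $\theta^*$ restrict to zero on $F$, which proves (1).

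The map $U\to C^\circ$ is a fiber bundle, so the sequence
\begin{equation}\label{eq:homotopy}
\pi_1(F)\to\pi_1(U)\xrightarrow{f_*}\pi_1(C^\circ)\to1
\end{equation}
is exact. Since $\pi_1(U)$ surjects onto $\pi$, the subgroup $K$ is normal. The Zariski closure of $\rho(K)$ is then normal in $\SL_3(\bc)$. It preserves a line by (1), so it is central.
\end{proof}

\section{Cohomological rigidity in the Zariski-dense case}\label{sec:rigidity}

We return to $\bv$, $d$ and $S$ as in Section \ref{sec:reduction}, and settle Case 3. The assertion $d=0$ below is \cite[Theorem 4.1]{MW}.

\begin{theorem}\label{thm:dense}
Suppose that $\bv$ underlies a variation of type $(1,1,1)$ and that its monodromy $\rho:\pi\to\SL_3(\bc)$ has Zariski-dense image. Then $d=0$ and $\bv$ is of geometric origin.
\end{theorem}

\begin{proof}
Blowing up affects neither the hypotheses nor the conclusion, since $H^1$ depends only on $\pi$. So take $f$, $F$ and $K$ from Proposition \ref{prop:factor}, with base point $x\in F$. Choose $C^\circ=C\setminus\{p_1,\dots,p_n\}$ containing $f(x)$, with $n\ge1$, such that $f$ is smooth over $C^\circ$. Put $U=f^{-1}(C^\circ)$. The kernel of $\pi_1(U)\to\pi$ is normally generated by meridians of the components of the fibers $f^{-1}(p_i)$. For a component of multiplicity $m\ge1$, the map $f_*$ sends the meridian to a conjugate of $\gamma_i^m$. By \eqref{eq:homotopy}, $\pi/K$ is therefore a quotient of $\pi_1(C^\circ)$ in which every $\gamma_i$ has finite order.

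The projectivization of $\rho$ factors through $\pi/K$. Since $\pi_1(C^\circ)$ is free, it lifts to a representation $\tau:\pi_1(C^\circ)\to\SL_3(\bc)$. Then
\begin{equation}\label{eq:twist}
\rho|_{\pi_1(U)}=\varepsilon\cdot(\tau\circ f_*)
\end{equation}
for a character $\varepsilon$ with $\varepsilon^3=1$. The image of $\tau$ is Zariski-dense, and each $\tau(\gamma_i)$ has finite order.

Let $\bw$ be the local system defined by $\tau$, and let $\ba=\End^0(\bw)$. Its fiber $\fg=\mathfrak{sl}_3(\bc)$ is irreducible, so it has no invariants or coinvariants. Let $g$ be the genus of $C$, and let $\mathcal C_i$ be the conjugacy class of $\tau(\gamma_i)$. By \eqref{eq:euler},
\begin{equation}\label{eq:e}
e:=h^1(C,j_*\ba)=16g-16+\sum_i\dim\mathcal C_i.
\end{equation}

\textbf{Step 1: $d\le e$.} The variation $\End^0(\bv)$ has five nonzero Hodge pieces. Write $\fg=\bigoplus_{p=-2}^2\fg^p$ for its Hodge decomposition at $x$. Let $\eta$ be a closed $\End^0(\bv)$-valued $1$-form with values in two adjacent pieces, and let $c:\pi\to\fg$ be the cocycle obtained by integrating $\eta$. The Hodge decomposition is flat along $F$, so integrating over loops in $F$ gives
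\[
c(K)\subseteq\fg^{p-1}\oplus\fg^p\ne\fg
\]
for some $p$. Since $K$ is normal and acts trivially on $\fg$, we have $c(\gamma\kappa\gamma^{-1})=\gamma\cdot c(\kappa)$ for $\gamma\in\pi$ and $\kappa\in K$. So $c(K)$ spans a proper subrepresentation of $\fg$, and $c(K)=0$.

By Theorem \ref{thm:hodge}, such cocycles span $H^1(\pi,\fg)$. Hence $H^1(\pi,\fg)=H^1(\pi/K,\fg)$. This group injects into $H^1(\pi_1(C^\circ),\fg)$ by inflation. Its image restricts to zero on each $\langle\gamma_i\rangle$, because $\gamma_i$ has finite order in $\pi/K$. Now \eqref{eq:parabolic} gives $d\le e$.

\textbf{Step 2: $e=0$.} Let $R$ be the algebraic set of representations $\tau':\pi_1(C^\circ)\to\SL_3(\bc)$ with $\tau'(\gamma_i)\in\mathcal C_i$ for all $i$. It is a fiber of a morphism $\SL_3^{2g}\times\prod_i\mathcal C_i\to\SL_3$. So its dimension at every point is at least
\[
16g+\sum_i\dim\mathcal C_i-8=e+8.
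\]
Let $\tau'\in R$, and let $\delta$ be one of the meridians. Then $\tau'(f_*\delta)$ is conjugate to $\tau(f_*\delta)$, which is the scalar $\varepsilon(\delta)^{-1}$ by \eqref{eq:twist}. Thus $\varepsilon\cdot(\tau'\circ f_*)$ kills all meridians, and defines a representation $\rho'$ of $\pi$. The map $\tau'\mapsto\rho'$ is an injective morphism $R\to\Hom(\pi,\SL_3)$ sending $\tau$ to $\rho$. The tangent space of the scheme $\Hom(\pi,\SL_3)$ at $\rho'$ is the space of cocycles $Z^1(\pi,\ad\rho')$, so this space has dimension at least $e+8$.

Irreducibility is an open condition, and $\dim Z^1$ is upper semicontinuous. So for $\tau'$ in a Zariski neighborhood $R'$ of $\tau$, the representation $\rho'$ is irreducible and
\[
e+8\le\dim Z^1(\pi,\ad\rho')\le\dim Z^1(\pi,\ad\rho)=d+8\le e+8.
\]
Equality holds throughout. Hence $h^1(\pi,\ad\rho')=d$, and the class of $\rho'$ lies in $S$. Thus $R'$ injects into a finite union of conjugation orbits, each of dimension $8$. This forces $e=0$, and so $d=0$.

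\textbf{Step 3: geometric origin.} If $g\ge1$, then \eqref{eq:e} forces $g=1$ and every $\tau(\gamma_i)$ to be scalar. The projective image of $\tau$ is then a quotient of $\pi_1(C)=\bz^2$, which contradicts Zariski density. So $C=\bp^1$, and
\[
H^1(\bp^1,j_*\End(\bw))=H^1(\bp^1,j_*\ba)\oplus H^1(\bp^1,\bc)=0.
\]
By Theorem \ref{thm:katz}, $\bw$ is of geometric origin. By \eqref{eq:twist}, so is $\bv|_U\cong\varepsilon\otimes f^*\bw$.
\end{proof}

It remains to assemble the three cases.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:packet} and Proposition \ref{prop:integral}, $\bv$ is integral and defined over a number field, and all its Galois conjugates underlie variations. In Case 1, each of these has at most two Hodge pieces, and Proposition \ref{prop:weightone} applies. Otherwise replace $\bv$ by a conjugate of type $(1,1,1)$, which affects neither the hypothesis nor the conclusion. Case 2 is then Proposition \ref{prop:small}, and Case 3 is Theorem \ref{thm:dense}.
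\end{proof}

\end{document}
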